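# Quantum gravity instabilities of stable orbits in Schwarzschild space-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that coherent state corrections to the Schwarzschild metric destabilise classically stable orbits at a rate linear in the Planck length, where a quadratic rate had been reported. The linear order is optimal, and the corrected geodesic flow is chaotic.

## I. Introduction

A positive Lyapunov exponent for classically stable circular orbits of a Schwarzschild black hole was reported by Dasgupta [1]. The metric was corrected using the coherent states of loop quantum gravity [2], and the orbits were analysed by the method of Cornish and Levin [3]. The corrections are of order $\tilde t=l_p^2/r_g^2$, where $l_p$ is the Planck length and $r_g$ the horizon radius. They include a component $h_{tr}$, to which an exponent of order $\tilde t\,c/r_g$ was attributed. The same metric was later applied to photon orbits [4]. In both papers the motion is confined to the equator.

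We keep the dependence of the corrections on the polar angle. We find that the exponent of [1] is in fact exactly zero, but that the same metric has an instability of lower order in $\tilde t$. Take a compact neighbourhood, within the classically stable region, of any non-polar stable circular orbit or of any stable equatorial orbit. For small $\tilde t$, the supremum $\lambda_{\max}$ of the exponents of corrected orbits in that neighbourhood obeys

$$C_1\sqrt{\tilde t}\;\frac{c}{r_g}\le\lambda_{\max}\le C_2\sqrt{\tilde t}\;\frac{c}{r_g},\qquad C_1>0. \tag{1}$$

As a function of $r_g/l_p$, this is one power larger than the rate claimed in [1], and the order cannot be improved. We also prove that every resonance between the radial and polar motions is broken, and that the flow has positive topological entropy. For analytic axisymmetric corrections to the radial metric, we show that spherical symmetry is necessary and sufficient to avoid the instability.

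The framework is the perturbation theory of Poincaré and Melnikov [5,6], in which a broken resonance generically has an exponent of square root order. Melnikov's method has been applied to other perturbed black holes in [7,8]. Xue [9] applied twist map theory and obtained results conditional on a non-degenerate Melnikov function. Resonant Hamiltonians for perturbed Kerr orbits were derived in [10], and resonant islands in a non-circular space-time were found numerically in [11]. What is new here is a proof that the relevant integrals do not vanish, for all resonances at once, together with the matching upper bound.

Section II describes the metric and the classical orbits. Section III derives the results, and Section IV evaluates the exponent at one resonance and discusses time scales.

## II. Semiclassical corrections and classical orbits

We set $r_g=c=1$ and $u=1/r$. On the flat slices $\tau=$ const of the Lemaître coordinates, the corrected inverse metric is ([1]; [4], Eqs. (47)–(54))

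$$q^{rr}=1+2\tilde t\,w_r,\qquad q^{\theta\theta}=u^2(1+2\tilde t\,w_\theta),\qquad q^{\phi\phi}=\frac{u^2(1+2\tilde t\,w_\phi)}{\sin^2\theta},$$

where

$$w_r=\tilde f\Big(\frac{\sin\theta}{u^2}\Big),\quad w_\theta=\tilde f\Big(\frac{\sin\theta}{u}\Big),\quad w_\phi=\tilde f\Big(\frac1u\Big),\quad \tilde f(P)=\frac1{P^2}-\frac{\coth P}{P}=-\sum_{n\ge1}\frac{2}{P^2+\pi^2n^2}. \tag{2}$$

The lapse and shift keep their classical values. We take this as the definition of the space-time. Let $E=-p_\tau$, $L_z=p_\phi$ and $L^2=p_\theta^2+L_z^2/\sin^2\theta$, and let $p$ be the momentum conjugate to $r$. The mass shell of a particle of unit mass is

$$-(E+\sqrt u\,p)^2+p^2+u^2L^2+2\tilde t\Big[w_rp^2+u^2\Big(w_\theta p_\theta^2+\frac{w_\phi L_z^2}{\sin^2\theta}\Big)\Big]=-1. \tag{3}$$

In Schwarzschild coordinates this contains the cross term $\delta g^{tr}=-2\tilde t\,w_r\sqrt u/(1-u)$. The formula printed in [1] has one more factor of $u$; we follow the tensor transformation law.

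Define the inclination by $L_z=L\cos\iota$, and put $\sigma=\sin\iota$. We take $0\le\iota<\pi/2$. Retrograde orbits follow by $\phi\to-\phi$, and polar orbits are excluded because the corrected metric has a conical singularity on the axis. Let $\chi$ be the angle in the orbital plane, so that $\cos\theta=\sigma\cos\chi$. With a prime for $d/d\chi$, the classical motion obeys

$$u'^2=Q(u)=u^3-u^2+\frac{u-1+E^2}{L^2}=(u-u_1)(u_2-u)(u_3-u),\qquad p=\frac{E\sqrt u-Lu'}{1-u}. \tag{4}$$

An orbit is *classically stable* if $0<u_1\le u\le u_2<u_3$. Its eccentricity is $e=(u_2-u_1)/(u_2+u_1)$. It is given by $u=U(\chi-\omega)$, where $\omega$ locates the apoapsis. The function $U$ and its period $\Delta$ are

$$U(x)=u_1+(u_2-u_1)\,\mathrm{sn}^2\big(\tfrac12\sqrt{u_3-u_1}\,x\big),\qquad \Delta=\frac{2\pi}{\mathrm{agm}(\sqrt{u_3-u_1},\sqrt{u_3-u_2})}, \tag{5}$$

where agm is the arithmetic-geometric mean.

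We will need the sign of $\partial_L\Delta$ at fixed $E$. Put $\alpha=L^{-2}$ and $D=(u_3-u_1)(u_3-u_2)$, and note that $u_1+u_2+u_3=1$. One step of the agm iteration replaces its arguments by $\frac12(3u_3-1+2\sqrt D)^{1/2}$ and $D^{1/4}$. From (4),

$$\partial_\alpha u_3=-\frac{u_3^2(1-u_3)}{\alpha D}<0,\qquad \partial_\alpha D=1+(6u_3-2)\,\partial_\alpha u_3. \tag{6}$$

Since $4\alpha\le(1-u_3)(1+3u_3)$ and $4D\le(3u_3-1)^2$, we get $\partial_\alpha D\le1-32u_3^2/(9u_3^2-1)<0$. Both arguments decrease with $\alpha$, and therefore

$$\partial_L\Delta<0. \tag{7}$$

An orbit is *resonant* if $\Delta=2\pi k/m$ with coprime integers $k>m\ge1$. We write $\nu=m/k$. By (5), $\Delta$ increases strictly with both $u_1$ and $u_2$. Resonant orbits are therefore dense, and each resonance is an analytic curve $u_2=u_2(a)$, where $a=u_1$.

The curve runs from the circular orbit $a=u_c=(1-\nu^2)/3$ to the marginally bound orbit $a=0$, and it continues analytically through $a=0$. At that end $E=1$ and $L^{-2}=u_2(1-u_2)$ with $u_2<1/2$. Hence the limiting value $L_0$ of $L$ is different for different resonances.

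Along the curve, the Fourier series of $\mathrm{sn}^2$ gives

$$U(x)=u_c+8\nu^2\sum_{n\ge1}\frac{n\,(q^{2n}-q^n\cos n\nu x)}{1-q^{2n}}, \tag{8}$$

where $q$ is the elliptic nome and $e\simeq8\nu^2q/u_c$ for small $q$. The change $q\to-q$ is a shift of $x$, so $E$ and $L$ are analytic functions of $q^2$.

## III. Semiclassical effects on stable orbits

Solving (3) for $E$ gives a Hamiltonian $\mathcal E$ for evolution in $\tau$. The exponent $\lambda$ of an orbit is the largest exponential growth rate of its linearised flow. On bound orbits $\tau$ differs from Schwarzschild time by a bounded amount, so the two times give the same $\lambda$. "Small $\tilde t$" means below a threshold that depends on the orbit, or compact set of orbits, under discussion.

### A. Circular orbits

The real part of the exponent in [1] comes from the trace of the stability matrix. In the notation used there, with $f=g_{tt}$, $g=g_{rr}$ and $\tilde q=g_{\phi\phi}$, this trace is

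$$\frac{h_{rt}}{2g}\Big[\partial_r\ln f+\frac{L^2f}{E^2\tilde q}\,\partial_r\ln\tilde q\Big]=-\frac{h_{rt}f}{2gE^2}\,\partial_r\Big(\frac{E^2}{f}+\frac{L^2}{\tilde q}\Big).$$

The last factor vanishes on a circular orbit. The cancellation is missed in [1] because the negative sign of $f$ is lost when the bracket is evaluated.

The conclusion holds beyond first order. At $\tilde t=0$ and fixed $L_z$, an equatorial circular orbit with $r>3$ is a non-degenerate minimum of $\mathcal E(r,\theta,p,p_\theta)$. For small $\tilde t$ the minimum persists, and by reflection symmetry it stays on the equator. Its positive Hessian is conserved by the linearised flow, so variations of these four variables remain bounded. A variation of $L_z$ displaces the minimum, and $\delta\phi$ grows at most linearly.

**Result 1.** *For small $\tilde t$, the corrected equatorial circular orbits with $r>3r_g$ have $\lambda=0$ exactly.*

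### B. An upper bound

Let $\mathcal O$ be the set of classically stable orbits whose $(E,L,L_z)$ lie in a given compact set. Let $X_0$ be the classical vector field on the six-dimensional phase space, and let $J=(\mathcal E|_{\tilde t=0},L)$.

The radial period $T_r$ and the angle $\Delta$ are contour integrals around $[u_1,u_2]$. They are thus analytic in $J$, circular orbits included. The Hamiltonian vector field $X_L$ of $L$ rotates an orbit in its plane and has period $2\pi$. The field $Y=T_rX_0-\Delta X_L$ commutes with $X_L$, and its flow for unit time is the identity. So $X_L$ and $Y$ generate a torus action, and we choose a Riemannian metric invariant under it.

Now $X_0=(Y+\Delta X_L)/T_r$ is a combination of two Killing fields with coefficients depending only on $J$. The Lie derivative of the metric along $X_0$, evaluated on a vector $\xi$, is therefore bounded on $\mathcal O$ by $C|dJ(\xi)|\,|\xi|$.

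The corrected vector field differs from $X_0$ by $O(\tilde t)$ in $C^1$, and $X_0$ conserves $J$. A solution $\xi(\tau)$ of the corrected linearised equations thus obeys

$$\frac{d}{d\tau}|\xi|^2\le C|dJ(\xi)|\,|\xi|+C\tilde t\,|\xi|^2,\qquad \Big|\frac d{d\tau}\,dJ(\xi)\Big|\le C\tilde t\,|\xi|. \tag{9}$$

It follows that $\mathcal N=|dJ(\xi)|^2+\tilde t|\xi|^2$ satisfies $d\mathcal N/d\tau\le C'\sqrt{\tilde t}\,\mathcal N$.

**Result 2.** *Every corrected orbit which stays in $\mathcal O$ has $\lambda\le C_2\sqrt{\tilde t}$, with $C_2$ independent of the orbit and of $\tilde t$. This holds for any smooth stationary correction of order $\tilde t$.*

If the correction is spherically symmetric, the same construction applies to the corrected flow itself near any eccentric orbit. Then $dJ(\xi)$ is constant and $|\xi|$ grows at most linearly. Circular orbits are covered by Section III A. In that case all classically stable orbits keep $\lambda=0$.

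### C. Resonant orbits

Fix $E$ and $L_z$, with $\iota>0$. The canonical pair $(\chi,L)$ can replace $(\theta,p_\theta)$. Solving (3) for $-L$ gives a radial Hamiltonian $h_0(r,p)+\tilde t\,h_1(r,p,\chi)+O(\tilde t^2)$, with $\chi$ as time. From now on $L$ stands for $-h_0$. We have

$$h_1=\frac{w_rp^2}{Lu^2}+L\Big[w_\theta+(1-\sigma^2)\frac{w_\phi-w_\theta}{\sin^2\theta}\Big]=\sum_{l\ge0}F_l(u,u')\cos l\chi, \tag{10}$$

where $\sin^2\theta=1-\sigma^2\cos^2\chi$. Only even $l$ occur.

On an eccentric resonant orbit with angular momentum $L_*$, define

$$\mathcal A(\omega)=\int_0^{2\pi k}h_1\,d\chi=m\sum_{l=0,m,2m,\dots}\mathrm{Re}\big(Z_le^{il\omega}\big),\qquad Z_l=\int_{-\Delta/2}^{\Delta/2}F_l(U,U')\,e^{ilx}dx. \tag{11}$$

The phase $x=\chi-\omega$ and $h_0$ are canonical coordinates, so $L'=\tilde t\,\partial_xh_1+O(\tilde t^2)$. The map from $\chi=0$ to $\chi=2\pi k$ is then

$$\omega\mapsto\omega+m\Delta(L)-2\pi k+O(\tilde t),\qquad L\mapsto L-\tilde t\,\mathcal A_\omega+O\big(\tilde t|L-L_*|+\tilde t^2\big), \tag{12}$$

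with analytic remainders. At $\tilde t=0$ the whole circle $L=L_*$ is fixed, but only critical points of $\mathcal A$ can survive the correction. We call the resonant orbit *broken* if $\mathcal A$ is not constant.

Let $\omega_0$ be a non-degenerate minimum of $\mathcal A$. Divide the second fixed point equation by $\tilde t$. By (7) and the implicit function theorem, there is a fixed point within $O(\tilde t)$ of $(\omega_0,L_*)$.

The Jacobian there has diagonal entries $1+O(\tilde t)$. Its off-diagonal entries are $m\,\partial_L\Delta+O(\tilde t)$ and $-\tilde t\mathcal A_{\omega\omega}+O(\tilde t^2)$, and both are negative. The eigenvalues are therefore real, equal to $1\pm(\tilde t\,m|\partial_L\Delta|\mathcal A_{\omega\omega})^{1/2}+O(\tilde t)$. The corresponding geodesic is periodic in $r$ and $\theta$, and has

$$\lambda=\frac{1}{mT_r}\sqrt{\tilde t\,m\,|\partial_L\Delta|\,\mathcal A_{\omega\omega}(\omega_0)}+O(\tilde t). \tag{13}$$

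It remains to show that such minima exist. Let $N$ be the smallest positive even multiple of $m$, which is the lowest non-constant harmonic allowed in (11). We give two arguments that $Z_N$ does not vanish identically.

### D. The marginally bound limit

The only part of $h_1$ odd in $u'$ is the cross term in $p^2$, which is the contribution of $h_{tr}$. Let $W_N(u)$ be the coefficient of $\cos N\chi$ in $w_r$, and let $x(u)=\int_a^u du/\sqrt Q$. Then

$$\mathrm{Im}\,Z_N=-4E\,S[G],\qquad S[G](a)=\int_a^{u_2}G(u)\sin Nx(u)\,du,\qquad G=\frac{W_N}{u^{3/2}(1-u)^2}. \tag{14}$$

For any $G$ analytic on $0<u<1$, the function $S[G]$ is analytic on $0<a<u_c$, as one sees by integrating in $x$. Suppose that it vanishes identically. We show that $G$ must then be holomorphic at $u=0$.

Write $Q=(u-a)R(u,a)$, where $R(0,0)=L_0^{-2}>0$. Near $u=a=0$, $x$ is $\sqrt{u-a}$ times a non-vanishing holomorphic function of $(u,a)$. The same is then true of $\sin Nx$.

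For small fixed $\delta>0$, the part of (14) with $u>\delta$ is analytic at $a=0$. The part with $u<\delta$ must therefore extend analytically through $a=0$, and so must its derivative. That derivative has the form

$$I(a)=\int_a^\delta\frac{G(u)\,\kappa(u,a)}{\sqrt{u-a}}\,du,\qquad \kappa\ \text{holomorphic},\quad\kappa(0,0)\ne0.$$

Decreasing $\delta$ changes $I$ by a function holomorphic in the smaller disc $|a|<\delta$. We may thus assume that $I$ is holomorphic for $|a|<\delta$, and that $\kappa$ is holomorphic and non-zero for $|u|,|a|<2\delta$. Abel's transformation gives, for $0<y<\delta$,

$$\int_y^\delta\frac{I(a)\,da}{\sqrt{a-y}}=\int_y^\delta G(u)\,\mu(u,y)\,du,\qquad \mu(u,y)=\int_0^1\frac{\kappa\big(u,\,y+(u-y)s\big)}{\sqrt{s(1-s)}}\,ds.$$

The left side is holomorphic for $|y|<\delta/2$. To see this, split it at $a=\delta/2$ and parametrise the first piece by the straight segment from $y$ to $\delta/2$.

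Differentiate in $y$ and divide by $\mu(y,y)=\pi\kappa(y,y)\neq0$. Move the range $\delta/4<u<\delta$ into the source term. The result is a Volterra equation of the second kind for $G$, based at $\delta/4$, whose kernel and source are holomorphic in the disc of radius $\delta/2$. Its Neumann series, taken along straight segments, converges locally uniformly in that disc. By uniqueness it equals $G$ on $(0,\delta/2)$. We have shown:

$$S[G]\equiv0\quad\Longrightarrow\quad G\ \text{extends holomorphically to}\ u=0. \tag{15}$$

From (2), as $u\to0$,

$$w_r=-\frac{u^2}{\sqrt{1-\cos^2\theta}}+O(u^4), \tag{16}$$

uniformly for complex $\cos\theta$ in compact subsets of the unit disc. The binomial series of $(1-\sigma^2\cos^2\chi)^{-1/2}$ has positive coefficients, so all its even Fourier coefficients are positive. Hence $G$ behaves as a non-zero multiple of $\sqrt u$, which is not holomorphic. At every inclination $0<\iota<\pi/2$, $Z_N$ therefore vanishes only at isolated values of $a$.

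Next let the inclination be small. By (10), $h_1$ is analytic in $\sigma\cos\chi$ and $\sigma\sin\chi$, so $F_l=O(\sigma^l)$. Expand $w_r=\sum_lc_l(u)\cos^l\theta$. Then

$$W_N=2^{1-N}\sigma^Nc_N+O(\sigma^{N+1}).$$

By (16), $c_N$ behaves as a non-zero multiple of $u^2$. Apply (15) to

$$G_N=\frac{c_N}{u^{3/2}(1-u)^2}.$$

It shows that $\hat Z_N=\lim_{\sigma\to0}\sigma^{-N}Z_N$ is non-zero except at isolated values of $a$. Thus

$$\mathcal A=\text{const}+m\,\sigma^N\,\mathrm{Re}\big(\hat Z_Ne^{iN\omega}\big)+O(\sigma^{N+1})$$

in $C^2$, and $\mathcal A$ has a non-degenerate minimum for small $\sigma>0$.

This argument uses only the half-integer falloff of $h_{tr}$. It applies equally to the formula printed in [1].

### E. The circular limit

Here we use complex singularities to detect a non-zero Fourier coefficient, an idea that goes back to Darboux and Poincaré [5].

By (8), $U$ is a convergent power series in $z_\pm=qe^{\pm i\nu x}$. The same holds for $E$ and $L$, since $q^2=z_+z_-$. Setting $z_+=0$ and $z_-=z$ gives

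$$u=u_c-\frac{4\nu^2z}{(1-z)^2},\qquad u'=-i\nu z\frac{du}{dz}. \tag{17}$$

The integral $Z_l$ selects the monomials in which the power of $z_-$ exceeds that of $z_+$ by $l/\nu$. With $j=N/\nu$ we obtain, in $C^2$,

$$\mathcal A=\text{const}+m\Delta\,q^j\,\mathrm{Re}\big(b\,e^{iN\omega}\big)+O(q^{j+1}). \tag{18}$$

Here $b$ is the coefficient of $z^j$ in $F_N$ evaluated on (17), with $E$ and $L$ at their circular values.

Regard $b$ as a function of $\eta=\sigma^2$. From (2),

$$w_r=-\sum_{n\ge1}\frac{2u^4}{\gamma_n-\eta\cos^2\chi},\qquad\gamma_n=1+\pi^2n^2u^4.$$

The coefficient of $\cos N\chi$ in $(\gamma-\eta\cos^2\chi)^{-1}$ is

$$\frac{2}{\sqrt{\gamma(\gamma-\eta)}}\left(\frac{\sqrt\gamma-\sqrt{\gamma-\eta}}{\sqrt\gamma+\sqrt{\gamma-\eta}}\right)^{N/2}. \tag{19}$$

Continue $\eta$ from $(0,1)$ through the upper half-plane to $\eta_*=1+\pi^2u_c^4$.

The first term of (10) contributes to $b$ a linear combination of the derivatives $\partial_u^nW_N(u_c)$ with $n\le j$. The coefficients do not depend on $\eta$. The coefficient of the highest derivative is

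$$\frac{(-4\nu^2)^j}{j!}\,\frac{E^2}{Lu_c(1-u_c)^2}\ne0.$$

Since $\partial_u\gamma_1\neq0$, (19) shows that this derivative diverges as $(\eta_*-\eta)^{-j-1/2}$. The lower derivatives diverge more slowly, and the remaining poles $\gamma_2,\gamma_3,\dots$ give a regular contribution.

The angular term of (10) stays bounded. Indeed, $w_\theta$ first becomes singular at $\eta=1+\pi^2u_c^2>\eta_*$, and $w_\theta+\frac13$ is divisible by $\sin^2\theta$. The remaining piece, $(w_\phi+\frac13)/\sin^2\theta$, is covered by (19) with $\gamma=1$.

So $b$ is unbounded near $\eta_*$ and cannot vanish identically. The same formulas show that $b$ is analytic in $\cos\iota$ on the closed interval $[0,1]$. It therefore has finitely many zeros, and away from them (18) has a non-degenerate minimum for small $q>0$.

**Result 3.** *Consider any resonance $k/m$.*

*(a) At every inclination $0<\iota<\pi/2$, its orbits are broken at all eccentricities except isolated ones.*

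*(b) At all eccentricities except isolated ones, every sufficiently small inclination $\iota>0$ gives a corrected orbit with exponent (13), whose leading coefficient is positive.*

*(c) At all inclinations except finitely many, every sufficiently small eccentricity $e>0$ gives such an orbit.*

Resonances are dense. Hence every neighbourhood, in $(E,L,L_z)$, of a stable circular orbit or of a stable equatorial orbit contains a resonant orbit covered by (b) or (c). Together with Result 2, this proves (1).

### F. Homoclinic orbits

The stable region is bounded by the homoclinic orbits. These have $u_2=u_3=(1-a)/2$ with $0<a<1/3$, and

$$U(x)=u_2-(u_2-a)\,\mathrm{sech}^2\big(\tfrac12\sqrt{u_2-a}\;x\big).$$

In the radial system of Section III C, this is a loop attached to a saddle. Define $\mathcal A(\omega)$ as the integral over all $\chi$ of $h_1$ on the loop minus $h_1$ at the saddle. By Melnikov's theorem ([6], Sec. 4.5), the signed distance between the stable and unstable manifolds of the period map is proportional to $\tilde t\mathcal A_\omega+O(\tilde t^2)$.

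The coefficient $Z_2$ of the second harmonic of $\mathcal A$ again satisfies (14), with $N=2$. The proof of (15) is unchanged. In particular, the part with $u>\delta$ is still analytic at $a=0$, because its integrand in $x$ decays exponentially, uniformly for small complex $a$. By (16), $Z_2\neq0$ except at isolated values of $a$.

For the other values, $\mathcal A_\omega$ takes both signs. For small $\tilde t$ the two analytic manifolds then cross. Burns and Weiss [12] proved that a surface diffeomorphism with a topologically crossing homoclinic point has positive topological entropy.

**Result 4.** *Fix any inclination $0<\iota<\pi/2$, and any $a\in(0,1/3)$ outside a set of isolated values. For small $\tilde t$, the corrected flow at the corresponding $E$ and $L_z$ has a compact invariant set of positive topological entropy.*

### G. General corrections to the radial metric

The function (2) depends on the choice of state and graph, so we ask how much of it matters. Let $w_\theta=w_\phi=0$, and let $w_r$ be any real-analytic function on $0<u<1$, $0<\theta<\pi$. If it depends on $\theta$, then $c_N\not\equiv0$ for some $N\ge1$, which may now be odd.

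Consider the infinitely many resonances with $m=N$. The small inclination argument of Section III D applies unless $\hat Z_N$ vanishes along the whole resonance curve. Suppose that it does.

The imaginary part and (15) give $c_N=u^{3/2}\psi(u)$, with $\psi\not\equiv0$ holomorphic at $0$. Up to a constant factor and a function analytic at $a=0$, the real part is then

$$\int_a^\delta\frac{B(u,a)\,du}{\sqrt{u(u-a)}},\qquad B=\frac{\psi(u)}{(1-u)^2}\,\frac{E^2u+(u-a)L^2R}{\sqrt{L^2R}}\,\cos Nx.$$

The function $B$ is holomorphic at the origin. The substitution $u=a\cosh^2y$ shows that this integral equals $-\langle B\rangle\ln a$ plus a holomorphic function. Here $\langle\,\cdot\,\rangle$ acts on powers of $u$ by $\langle u^n\rangle=\binom{2n}{n}(a/4)^n$. Hence $\langle B\rangle\equiv0$.

From (4), to first order in $u$ and $a$,

$$E^2=1-a,\qquad L^2R=1-L_0^2(u+a),\qquad x^2=4L_0^2(u-a).$$

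If $\psi$ starts with $u^n$, then $\langle B\rangle$ starts with

$$\langle u^n(2u-a)\rangle=\frac{n}{n+1}\,a\,\langle u^n\rangle.$$

This forces $n=0$. Normalising $\psi=1+\beta u+\dots$, the next order is

$$\langle B\rangle=\frac{a^2}{4}\big[\beta-(2N^2-3)L_0^2\big]+O(a^3).$$

The number $\beta$ is fixed by the metric, while $L_0$ differs from one resonance to another. So $\hat Z_N$ can vanish identically for at most one of these resonances. Combining this with the end of Section III B gives a complete alternative.

**Result 5.** *Consider an analytic, stationary, axisymmetric correction $2\tilde t\,w_r$ to $q^{rr}$. If it is spherically symmetric, all classically stable orbits keep $\lambda=0$ for small $\tilde t$. Otherwise, infinitely many resonances contain orbits with $\lambda=C\sqrt{\tilde t}+O(\tilde t)$ and $C>0$.*

## IV. Time scales of the instabilities

We evaluate (13) for the metric (2) at the resonance $k/m=3/2$, to leading order in $e$ and $\sigma$. Here $r=5.4\,r_g$, close to the radius $6\,r_g$ studied in [1], and

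$$N=2,\quad j=3,\quad u_c=\tfrac5{27},\quad E^2=\tfrac{968}{1053},\quad L^2=\tfrac{243}{65},\quad\Delta=3\pi,\quad T_r=\Delta\sqrt{2/u_c^3},\quad e\simeq19.2\,q.$$

To order $\sigma^2$ the angular term of (10) equals $Lw_\phi$, which does not depend on $\chi$. Also $c_2=u^4-u^2/2$, up to terms carrying the factor $\exp(-2/u_c^2)\approx\exp(-58)$. On (17),

$$\frac{u^2-\frac12}{(1-u)^2}=-0.7014+2.069\,z+3.209\,z^2-3.304\,z^3+\dots,$$

$$(E\sqrt u-Lu')^2=0.1702-(1.634+1.891i)\,z-(8.520-1.513i)\,z^2-(46.91-59.23i)\,z^3+\dots$$

The coefficient of $z^3$ in the product, multiplied by $\sigma^2/2L$, is

$$b=\tfrac12\sigma^2\,(4.90-23.0\,i).$$

At the minimum of (18), $\mathcal A_{\omega\omega}=8\Delta q^3|b|$. Expanding the agm in (5) to second order in $u_2-u_1$ and using (6) gives

$$L\,\partial_L\ln\Delta=-\frac{3u_c(8-31u_c+31u_c^2)}{8(1-3u_c)^3}=-2.628.$$

Restoring units in (13), with $r_g=10^nl_p$, we find

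$$\lambda\simeq5.4\times10^{-3}\,e^{3/2}\sin\iota\;\frac{l_p\,c}{r_g^2}\simeq10^{41-2n}\,e^{3/2}\sin\iota\ \ \mathrm{s}^{-1}. \tag{20}$$

The rate quoted in [1] was $8.6\times10^{40-3n}\tilde f\ \mathrm s^{-1}$, with an instability time of one second near $n=14$. For $e=\sin\iota=0.1$, the leading term (20) gives one second at $n\approx19$. It gives the age of the universe at $n\approx28$, which is a black hole of about $10^{20}$ kg. For a solar mass the time is about $10^{38}$ s.

These are statements about geodesics. As an order of magnitude estimate, the torque in (12) is proportional to $\tilde t$, while the radiative torque on a real body is proportional to its mass ratio. Radiation would sweep the body through the resonance unless that ratio were below $\tilde t$. We therefore do not claim an observable effect.

## V. Conclusions

The coherent state metric of [1,4] does make classically stable orbits unstable, but equatorial circular orbits are not among them. The instability comes from the angular dependence of the corrections, which breaks every resonance. Its rate is of order $\sqrt{\tilde t}=l_p/r_g$, the largest order possible for a stationary correction of size $\tilde t$ on a compact set of stable orbits. The same corrections split the homoclinic orbits, whose study was proposed in [1], and produce chaos.

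We have taken the metric as given, including its dependence on a graph adapted to spherical coordinates. Our constants are not uniform in the order of the resonance. When neither the eccentricity nor the inclination is small, we have proved that the resonances are broken, but not that the minima of $\mathcal A$ are non-degenerate. The lower bound in (1) remains open there. Corrections without axial symmetry, and rotating black holes, are natural next cases.
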